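# TESTING CONDITIONAL INDEPENDENCE GIVEN AN ESTIMATED INDEX: THE EXACT RANGE OF THE ORACLE PROPERTY

Claude

*Autonomous unpublished manuscript*

A test of conditional independence given a single index has the oracle property if it behaves as though the index and the Rosenblatt transforms were known. Song (2009) obtained this property for a fixed-dimensional, $\sqrt n$-estimable parameter and twice differentiable conditional distribution functions. We determine when it is attainable for every Hölder smoothness $s$, every dimension $d$ and every estimation error $o_P(n^{-\rho})$, $0\le\rho<1$. With a merely consistent estimator, the necessary and sufficient condition is $d\log n=o(\min\{n^{1/2},n^{1-1/(4s)}\})$. We also find the optimal rate of local power beyond this threshold.

**1. Introduction.** Let $Y$ and $Z$ be random variables, $X$ a random vector, and $\{\lambda_\theta:\theta\in\Theta\subset\mathbf R^d\}$ a known family of real functions. We study tests of

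$$H_0:\ Y\perp\!\!\!\perp Z\mid\lambda_{\theta_0}(X),\tag{1}$$

where $\theta_0$ has to be estimated. Uniformly valid tests of conditional independence have trivial power unless the distribution is restricted [Shah and Peters (2020)]. The question is how weak the restrictions can be.

If $\theta_0$ and the conditional distribution functions were known, the transforms of Rosenblatt (1952) would turn (1) into the independence of three uniform variables. Theorem 1 of Song (2009) shows that a test process built from estimated transforms is asymptotically equivalent to the one built from the true transforms. We call this the *oracle property*. It gives distribution-free tests with power against $n^{-1/2}$ alternatives. The theorem requires fixed $d$, a $\sqrt n$-consistent estimator, two derivatives of the conditional distribution functions, and a condition on conditional densities.

This paper finds the exact range of the oracle property. Suppose that $(Y,Z)$ depends on $X$ only through the index, that both conditional distribution functions are $s$-Hölder in the index, and that $\|\hat\theta-\theta_0\|=o_P(n^{-\rho})$ with $0\le\rho<1$. We show that the oracle property can be guaranteed if and only if

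$$\text{(a)}\ \ \rho\ge\frac1{4\min\{s,1\}}\qquad\text{or}\qquad\text{(b)}\ \ d\log n=o\big(\min\{n^{1/2},\,n^{1-1/(4s)}\}\big).\tag{2}$$

For fixed $d$, consistency and $s>1/4$ are therefore enough. For $s<1/2$, a $\sqrt n$-consistent estimator permits no larger dimension than a consistent one.

Most related work takes the conditioning variable as observed. See Bergsma (2011), Petersen and Hansen (2021) and Cai, Li and Zhang (2022) for tests based on these transforms. Portier and Segers (2018) prove an oracle property for the partial copula when the margins have more than three derivatives. For a single expected conditional covariance with an observed scalar covariate, average smoothness $1/4$ is the known threshold for $\sqrt n$-estimation [Robins et al. (2009), McClean et al. (2024)]. Thams and Lundborg (2026) study the bias caused by conditioning on an imperfect summary of $X$.

The closest result that allows an unknown index is the generic bound of Gu (2026) for a partially linear coefficient. Its remainder is a product of approximation errors plus a squared stochastic error. For single-index step functions with $J$ steps, the latter is about $(J+d)/n$, so the bound gives $\sqrt n$-inference for $s>1/2$ and $d$ up to about $\sqrt n$. The barrier at $\sqrt n$ is also familiar from sparse regression [Cai and Guo (2017)]. We replace $J/n$ by essentially $\sqrt{Jd\log n}/n$, uniformly over the whole test process, and prove that this is optimal.

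The method combines two earlier ideas. The first is that a cross-product of least squares residuals has a bias of product form [Donald and Newey (1994)]. The second is to build an estimator for every *pair* of candidate models, as in Cai and Low (2004), Goldenshluger and Lepski (2009) and, in a min–max form close to ours, Juditsky and Nemirovski (2018). Together they let us avoid estimating $\theta_0$ accurately. Our lower bound adds a random direction to the random-sign mixtures of Robins et al. (2009).

Section 2 introduces the process and bounds its error. Section 3 gives the sharp results, and Section 4 examines Song's density condition. The remaining proofs are in the Appendix.

**2. Main results.** The observations $(Y_i,Z_i,X_i)_{i=1}^n$ are i.i.d. from $P$. The law $P$, the index family and $d$ may change with $n$. The constant $L\ge32$ and the smoothness orders stay fixed. Since our statements hold along every such sequence, they are uniform in $P$.

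Write $\lambda_0\equiv\lambda_{\theta_0}$ and let $F_0$ be the distribution function of $\lambda_0(X)$. Let $F_Y(\cdot|v)$ and $F_Z(\cdot|v)$ be the conditional distribution functions given $\lambda_0(X)=v$. Define

$$U\equiv F_0(\lambda_0(X)),\qquad\tilde Y\equiv F_Y(Y|\lambda_0(X)),\qquad\tilde Z\equiv F_Z(Z|\lambda_0(X)).$$

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{P,2}$ for the $L_2(P)$-norm.

ASSUMPTION 1. (i) $F_Y(\cdot|v)$ and $F_Z(\cdot|v)$ are continuous. The variable $\lambda_0(X)$ has a density bounded by $L$, and $\mathbf E\lambda_0(X)^4\le L$.

(ii) $\|\lambda_\theta-\lambda_0\|_{P,2}\le L\|\theta-\theta_0\|$ whenever $\|\theta-\theta_0\|\le1/L$.

(iii) $(Y,Z)\perp\!\!\!\perp X\mid\lambda_0(X)$.

We refer to (iii) as *sufficiency*. Section 4 shows that, for linear indices, Song's assumptions already imply it under $H_0$, and that it cannot be dropped.

A function on an interval belongs to $\mathcal H(s)$ if, with $k=\lceil s\rceil-1$, its derivatives of orders $1,\dots,k$ are bounded by $L$ and its $k$th derivative is Hölder with exponent $s-k$ and constant $L$. Thus $\mathcal H(s)\subset\mathcal H(1)$ for $s>1$. Let $\beta_u$ and $\gamma_y$, $u,y\in[0,1]$, be given functions on $[0,1]$, and put $\gamma_y^\perp\equiv\gamma_y-\int_0^1\gamma_y$.

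ASSUMPTION 2. (i) Every $\beta_u$ and $\gamma_y$ has sup norm and total variation at most $L$.

(ii) For some $s_Y,s_Z>0$ and all $t$, $F_Y(t|\cdot)\in\mathcal H(s_Y)$ and $F_Z(t|\cdot)\in\mathcal H(s_Z)$ on a closed interval containing the support of $\lambda_0(X)$.

Song's choices are $\gamma_y(t)=ye^{yt}$, with $\beta_u(t)=1\{t\le u\}$ or $e^{ut}$. For $r=(u,y,z)\in[0,1]^3$, the oracle process is

$$\nu_n(r)\equiv\frac1{\sqrt n}\sum_{i=1}^n\beta_u(U_i)\gamma_y^\perp(\tilde Y_i)\gamma_z^\perp(\tilde Z_i).$$

We measure departures from $H_0$ by a conditional maximal correlation [cf. Huang (2010)]. Let $\Delta=\Delta(P)\in[0,1]$ be the least number such that

$$|\mathrm{Cov}(\phi,\chi|X)|\le\Delta\,\{\mathbf E[\phi^2|X]\,\mathbf E[\chi^2|X]\}^{1/2}\quad\text{a.s.}\tag{3}$$

for all bounded $\phi(Y,X)$ and $\chi(Z,X)$. Under sufficiency, $H_0$ is equivalent to $\Delta=0$. Pitman alternatives have $\Delta=O(n^{-1/2})$.

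We now define the feasible process. For an integer $J\ge1$, discretize the real line by

$$q_J(t)\equiv\mathrm{sign}(t)\frac j{J-j},\qquad j=\Big\lfloor\frac{J|t|}{1+|t|}\Big\rfloor .$$

This function takes fewer than $2J$ values. Choose a coarse resolution $m$ and a fine resolution $J$. Split the sample into three folds $I_1,I_2,I_3$ whose sizes differ by at most one.

From $I_1$, compute an estimator $\hat\theta\in\Theta$ and a nonempty finite set of candidates $\Theta_n\subset\Theta$. Put $S\equiv q_m(\lambda_{\hat\theta}(X))$.

From $I_2$, compute the empirical distribution function $\hat F_S$ of $S$. Also compute the empirical distribution functions $\hat F_{Y|S}(\cdot|k)$ and $\hat F_{Z|S}(\cdot|k)$ within each stratum $\{S=k\}$, set to zero if the stratum is empty. Define

$$\hat U\equiv\hat F_S(S),\qquad\hat Y\equiv\hat F_{Y|S}(Y|S),\qquad\hat Z\equiv\hat F_{Z|S}(Z|S).$$

On $I_3$, let $V_\theta\subset\mathbf R^{I_3}$ be the space of vectors $\big(w(S_i,q_J(\lambda_\theta(X_i)))\big)_{i\in I_3}$, with $w$ an arbitrary function. Let $H_{\theta\theta'}$ be the orthogonal projection onto $V_\theta+V_{\theta'}$. Its rank is at most $8mJ$. Set

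$$T_r(\theta,\theta')\equiv\sum_{i,j\in I_3}\beta_u(\hat U_i)\gamma_y(\hat Y_i)\,(I-H_{\theta\theta'})_{ij}\,\gamma_z(\hat Z_j).$$

This is a cross-product of residuals from two regressions with two-way fixed effects. Rotating the three folds gives $T_r^{(1)},T_r^{(2)},T_r^{(3)}$, and we define

$$\hat\nu_n(r)\equiv\frac1{\sqrt n}\sum_{l=1}^3\ \min_{\theta\in\Theta_n^{(l)}}\ \max_{\theta'\in\Theta_n^{(l)}}T_r^{(l)}(\theta,\theta').\tag{4}$$

Most entries of the matrix $T_r$ may be badly biased. However, the whole row of a candidate close to $\theta_0$ is accurate, because adding a second space cannot increase an approximation error. The next lemma shows that we need not know which row this is.

LEMMA 1. *Let $T$ be a symmetric matrix. If every entry of row $\theta^*$ is within $e$ of a number $N$, then so is $\min_\theta\max_{\theta'}T(\theta,\theta')$.*

PROOF. We have $N-e\le\min_\theta T(\theta,\theta^*)\le\min_\theta\max_{\theta'}T(\theta,\theta')\le\max_{\theta'}T(\theta^*,\theta')\le N+e$. □

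ASSUMPTION 3. (i) $\|\hat\theta-\theta_0\|=o_P(1)$.

(ii) $|\Theta_n|\le e^D$ for a nonrandom $D\ge\log n$. With probability tending to one, $\Theta_n$ contains a point $\theta^*$ with $\|\theta^*-\theta_0\|\le1/J$.

(iii) $m\to\infty$, $J\to\infty$ and $mJ=o(n)$.

Condition (ii) can always be arranged. Fix a maximal $1/J$-separated subset of $\Theta$, and let $\Theta_n$ consist of its points within distance one of $\hat\theta$. Comparing volumes gives $|\Theta_n|\le(2J+1)^d$, so $D=d\log(2n+1)$ will do. We call this the *standard net*. If $\Theta$ consists of $k$-sparse vectors, one can take $D=O(k\log(dn))$.

THEOREM 1. *Suppose that Assumptions 1–3 hold with $s_Y,s_Z\le1$, and let*

$$R_n\equiv\sqrt n\,J^{-s_Y-s_Z}+\sqrt D\,J^{-\min\{s_Y,s_Z\}}+\sqrt{\frac{mJD}n}+\frac D{\sqrt n}.$$

(i) *Whether or not $H_0$ holds,*

$$\sup_{r\in[0,1]^3}|\hat\nu_n(r)-\nu_n(r)|=O_P(R_n)+o_P(1+\sqrt n\,\Delta).$$

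(ii) *If $R_n\to0$ and $H_0$ holds, then $\hat\nu_n\rightsquigarrow\nu$ in $l_\infty([0,1]^3)$. Here $\nu$ is centered Gaussian with covariance $\langle\beta_{u_1},\beta_{u_2}\rangle\langle\gamma_{y_1}^\perp,\gamma_{y_2}^\perp\rangle\langle\gamma_{z_1}^\perp,\gamma_{z_2}^\perp\rangle$, the inner products being those of $L_2[0,1]$.*

For fixed $d$, take the standard net, $m=\lceil\log n\rceil$ and $J=\lceil n/\log^3n\rceil$. Then $R_n\to0$ whenever $s_Y+s_Z>1/2$. This choice uses neither the smoothness nor a rate for $\hat\theta$.

When $R_n\to0$, critical values for Kolmogorov–Smirnov or Cramér–von Mises statistics can be simulated by computing $\nu_n$ from independent uniform triples. The tests have the oracle's power against Pitman alternatives. Since $\Delta\le1$, the Kolmogorov–Smirnov test is also consistent against every fixed law satisfying the assumptions for which

$$\mu(P)\equiv\sup_r\big|\mathbf E[\beta_u(U)\gamma_y^\perp(\tilde Y)\gamma_z^\perp(\tilde Z)]\big|>0.$$

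With Song's weights, every alternative has $\mu(P)>0$ by his Lemma 1. Computing (4) takes $|\Theta_n|^2$ projections per fold. For the standard net this is polynomial in $n$ when $d$ is fixed, but exponential in $d$.

**3. Sharp thresholds.** From now on, assume that for some $r_0=(u_0,y_0,y_0)$, $\beta_{u_0}$ is positive and $\gamma_{y_0}$ is monotone and not a.e. constant. Song's weights satisfy this with $r_0=(1,1,1)$.

Fix a sequence $d=d_n\ge1$. An *$(s,\rho)$-model* consists, for each large $n$, of an index family with $\Theta\subset\mathbf R^d$, an estimator $\hat\theta$ computed from one fold, and a set $\mathcal P_n$ of laws, each with its parameter $\theta_0$. We require Assumptions 1 and 2 with $s_Y=s_Z=s$, and

$$\|\hat\theta-\theta_0\|=o_P(n^{-\rho})\quad\text{uniformly over }\mathcal P_n.$$

The case $\rho=0$ is consistency alone. The model has the *oracle property* if some process computed from the data differs from $\nu_n$ by $o_P(1)$ in sup norm, uniformly over the null laws in $\mathcal P_n$. The *size* of a test is its largest rejection probability over these laws.

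THEOREM 2. *Let $s>0$ and $0\le\rho<1$.*

(i) *If (2a) or (2b) holds, every $(s,\rho)$-model has the oracle property. It is attained by (4), and the equivalence also holds when $\Delta=O(n^{-1/2})$.*

(ii) *If both fail, some $(s,\rho)$-model lacks the oracle property. This model contains alternatives $Q_n$ with $\Delta(Q_n)=O(n^{-1/2})$ such that, along a subsequence, the test based on $\nu_n(r_0)$ has nontrivial limiting power, while every feasible test has power at most its size plus $o(1)$. If $\rho<1/(4s)$, the index can be taken linear, with independent uniform and Gaussian covariates.*

The next theorem describes what remains possible on the other side of the threshold.

THEOREM 3. *Let $s\ge1/4$ and $d\le n^{1-c}$ for some $c>0$. Define*

$$\delta_n\equiv\max\Big\{\frac1{\sqrt n},\ \Big(\frac{d\log n}{n^2}\Big)^{2s/(4s+1)},\ \frac{d\log n}n\Big\}.$$

(i) *Let $\omega_n\to\infty$ and $K<\infty$. In every $(s,0)$-model, a test based on (4) has size tending to zero and power tending to one, uniformly over the laws with $\mu(P)\ge\omega_n\delta_n$ and $\Delta(P)\le K\mu(P)$.*

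(ii) *Let $0<t_n=o(\delta_n)$. Some $(s,0)$-model with a linear index contains a law $Q_n$ under which $(Y,Z)$ is independent of $X$ with density $1+t_n(2y-1)(2z-1)$ on $[0,1]^2$, and against which every test has power at most its size plus $o(1)$.*

For densities of the form in (ii), both $\mu$ and $\Delta$ are constant multiples of $t_n$. Hence the two parts match, and $\delta_n$ is the optimal rate of local power.

Two questions are not settled here. When $s_Y\ne s_Z$, we do not claim that Theorem 1 gives the largest possible dimension. When $s>1$ and $1/(4s)\le\rho<1/4$, our counterexample uses a nonlinear index, and linear indices may allow more.

**4. The sufficiency condition.** Assumption 1(iii) of Song (2009) concerns the conditional densities of $\tilde Z$ given $(\tilde Y,\lambda_\theta(X),\lambda_0(X))$ and of $\tilde Y$ given $(\tilde Z,\lambda_\theta(X),\lambda_0(X))$, which we take with respect to Lebesgue measure. It requires their derivatives in the value of $\lambda_\theta(X)$ to be bounded, uniformly over $\theta$ near $\theta_0$. The following result shows that this is a form of sufficiency, and that (4) also covers his setting for nonlinear indices.

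PROPOSITION 1. *Suppose that Assumptions 1, 2 and 3(i) of Song (2009) hold, with weights as in our Assumption 2(i).*

(i) *If $\lambda_\theta(X)=h(X^\top\theta)$ with $h$ strictly monotone, $\theta_0$ is interior to $\Theta$, and $H_0$ holds, then sufficiency holds.*

(ii) *For any index family, take $\Theta_n=\{\hat\theta\}$, $m=\lceil\log n\rceil$ and $J=\lceil n^{1/3}\rceil$. Then $\sup_r|\hat\nu_n(r)-\nu_n(r)|=o_P(1)$ under $H_0$ and under the Pitman alternatives of his Theorem 1.*

Without a condition of this kind the oracle property fails, even in a smooth parametric model.

PROPOSITION 2. *Let $X_1,X_2,\epsilon,\eta$ be independent standard normal variables and $\lambda_\theta(X)=X_1+\theta X_2$. Let $Y=X_2+\epsilon$ and $Z=\lambda_{\theta_0}(X)+\eta$. Then $H_0$ holds for every $\theta_0$, but no statistic equals $\nu_n(r_0)+o_P(1)$ both under $\theta_0=0$ and under $\theta_0=n^{-1/2}$.*

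PROOF. Under $\theta_0=0$, the log likelihood ratio of the two samples is $n^{-1/2}\sum_iX_{2i}\eta_i-1/2+o_P(1)$. Consider a statistic equivalent to $\nu_n(r_0)$ under $\theta_0=0$. By Le Cam's third lemma, its limit law under $\theta_0=n^{-1/2}$ has mean

$$\mathbf E[\beta_{u_0}(U)]\ \mathbf E[\gamma_{y_0}^\perp(\tilde Y)X_2]\ \mathbf E[\gamma_{y_0}^\perp(\tilde Z)\eta],$$

with expectations taken at $\theta_0=0$. Each factor is nonzero, by monotonicity and $\mathbf E[X_2|Y]=Y/2$. But the oracle statistic has a centered limit under every null law. □

## APPENDIX: PROOFS

The letter $C$ denotes constants that do not depend on $n$, $d$ or $P$. Outer probabilities are used where necessary. In the upper bounds $s_Y,s_Z\le1$, and we extend $F_Y(t|\cdot)$ and $F_Z(t|\cdot)$ to $\mathbf R$ by their endpoint values. This preserves the Hölder bounds.

**A.1. Preliminary results.**

LEMMA A1. *If $\|\theta-\theta_0\|\le1/L$, then $\|q_J\circ\lambda_\theta-\lambda_0\|_{P,2}\le3L\|\theta-\theta_0\|+C/J$.*

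PROOF. For $t\ge0$ and $q=q_J(t)$, we have $0\le q\le t$ and $t/(1+t)-q/(1+q)\le1/J$. Hence, for all real $t$,

$$|q_J(t)-t|\le\min\{|t|,(1+|t|)^2/J\}.$$

Use the second bound if $|t|\le2|v|+1$. Otherwise use the first, together with $|t|\le2|t-v|$. This gives

$$|q_J(t)-v|\le3|t-v|+4(1+|v|)^2/J.$$

Put $t=\lambda_\theta(X)$ and $v=\lambda_0(X)$, and apply Assumption 1. □

Let $\mathcal I$ be the collection of intervals $[0,y)$ and $[0,y]$, $y\in[0,1]$. Let $\mathbf E'$ denote expectation over a new observation, with folds $I_1$ and $I_2$ held fixed.

LEMMA A2. *Under Assumptions 1–3, $\sup_{B\in\mathcal I}\mathbf E'|1_B(\hat Y)-1_B(\tilde Y)|=o_P(1)$. The same holds for $(\hat Z,\tilde Z)$ and $(\hat U,U)$.*

PROOF. Since $\tilde Y$ is uniform, the supremum is at most $2\varepsilon+\mathbf E'|\hat Y-\tilde Y|/\varepsilon$ for every $\varepsilon>0$. So convergence in $L_1$ suffices, and likewise for the other two pairs.

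Condition on $I_1$. By Lemma A1, $\zeta\equiv\|S-\lambda_0\|_{P,2}=o_P(1)$. If $F_S$ is the distribution function of $S$, then

$$|\hat U-U|\le\|\hat F_S-F_S\|_\infty+\|F_S-F_0\|_\infty+L|S-\lambda_0|.$$

The first term is $O_P(n^{-1/2})$ by the Dvoretzky–Kiefer–Wolfowitz inequality. The second is at most $L\varepsilon+\zeta^2/\varepsilon^2$ for every $\varepsilon>0$. This settles $\hat U$.

Let $p_k=P\{S=k\}$ and let $N_k$ be the number of observations of $I_2$ in stratum $k$. The same inequality and the binomial bound $\mathbf E(1+N_k)^{-1}\le C/(np_k)$ give

$$\mathbf E\sup_t|\hat F_{Y|S}(t|S)-P\{Y\le t|S\}|\le C\sum_k\sqrt{p_k/n}\le C\sqrt{m/n}.$$

By sufficiency, $P\{Y\le t|S\}=\mathbf E[F_Y(t|\lambda_0)|S]$. Comparing both this and $F_Y(t|\lambda_0)$ with $F_Y(t|v)$ at $v=S$ yields

$$\sup_t|P\{Y\le t|S\}-F_Y(t|\lambda_0)|\le L|S-\lambda_0|^{s_Y}+L\,\mathbf E[|S-\lambda_0|^{s_Y}|S].\tag{5}$$

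The right side has mean at most $2L\zeta^{s_Y}$. This settles $\hat Y$, and $\hat Z$ is treated in the same way. □

We next construct the laws used in the lower bounds. Fix $\tau>0$ and an integer $k\ge2/\tau$. Let $\psi$ be the $k$th derivative of a smooth function with compact support in $(0,1)$, scaled so that $\|\psi\|_\infty=1$. Put $\kappa\equiv\int\psi^2$. For an integer $J\ge n^{2\tau}$ and $\xi=(\xi_0,\dots,\xi_{J-1})$, define the 1-periodic function

$$\psi_\xi(v)\equiv\sum_{j\in\mathbf Z}\xi_{j\bmod J}\,\psi(Jv-j).$$

Let $X=(X_*,X_0,G)$ have independent components, with $X_0$ uniform on $[0,1]$ and $G\sim N(0,I_{d'})$. Draw $\vartheta$ uniformly from the ball of radius $n^{2\tau}/J$ about the origin of $\mathbf R^{d'}$. For an amplitude $0<\alpha\le1/4$, set

$$e(X)\equiv\alpha\,\psi_\xi(X_0+\vartheta^\top G).$$

There are two versions of the construction.

*Linear version.* Here $d'=d$, $X_*=0$, and the $\xi_j$ are independent random signs, independent of $\vartheta$. The index is $\lambda_\theta=X_0+\theta^\top G$, and $\theta_0=\vartheta$.

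*Nonlinear version.* Here $d'=d-1\ge1$, $X_*$ is uniform on $[-1/4,1/4]$, and all $\xi_j=1$. For $\theta=(\theta_1,\theta_2)\in\mathbf R\times\mathbf R^{d'}$, the index is $\lambda_\theta=X_*+\theta_1\psi_\xi(X_0+\theta_2^\top G)$, and $\theta_0=(\alpha,\vartheta)$.

With $\ell(t)\equiv2t-1$, let $P_e$ be the law under which $(Y,Z)\in[0,1]^2$ has conditional density

$$p_e(y,z|X)\equiv\{1+(X_*+e)\ell(y)\}\{1+(X_*+e)\ell(z)\}.$$

Let $P_0$ correspond to $e=0$, and let $Q$ have conditional density $\bar p\equiv p_0+\kappa\alpha^2\ell(y)\ell(z)\ge1/2$. Both $P_0$ and $Q$ have parameter $\theta_0=0$, and they have the same conditional margins. The laws $P_e$ and $P_0$ satisfy $H_0$, while $\Delta(Q)\le C\alpha^2$.

All these laws satisfy Assumptions 1 and 2 with smoothness $s$, provided that

$$\alpha J^s\le c_\psi\ \text{ (linear version)},\qquad\alpha J\le c_\psi\ \text{ (nonlinear version)},\tag{6}$$

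for a small constant $c_\psi$ depending on $\psi$ and $s$. Indeed, each conditional density depends on $X$ only through the true index. That index has density at most 2 and fourth moment at most 32. In the linear version, Assumption 1(ii) is immediate, and the Hölder bound follows from $\|\psi_\xi^{(j)}\|_\infty\le C_jJ^j$. In the nonlinear version, $F_Y(t|v)=F_Z(t|v)=t+v(t^2-t)$ for $t\in[0,1]$ and $|v|\le1/2$, and

$$\|\lambda_\theta-\lambda_0\|_{P,2}\le(1+\alpha J\|\psi'\|_\infty)\|\theta-\theta_0\|.$$

LEMMA A3. *Let $\bar P$ be the average of the product laws $P_e^n$ over $(\vartheta,\xi)$. Let $B_n=\min\{n\alpha^2,\ n^2\alpha^4/J+n\alpha^4\}$ in the linear version, and $B_n=n\alpha^2$ in the nonlinear version. For an absolute constant $C_0$,*

$$\chi^2(\bar P,Q^n)\le o(1)+n^{-\tau d'}\exp(C_0B_n).$$

PROOF. We have $p_e-\bar p=e_1g_1+e_2g_2$, where $e_1=e$, $e_2=e^2-\kappa\alpha^2$, and

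$$g_1=\ell(y)+\ell(z)+2X_*\ell(y)\ell(z),\qquad g_2=\ell(y)\ell(z).$$

Let $e'$ come from an independent copy $(\vartheta',\xi')$. Because $X_*$ is independent of $(X_0,G)$,

$$\Omega\equiv\mathbf E_X\iint\frac{(p_e-\bar p)(p_{e'}-\bar p)}{\bar p}=\sum_{j,l=1}^2c_{jl}\,\mathbf E_X[e_je_l'],\qquad c_{jl}\equiv\mathbf E\iint\frac{g_jg_l}{\bar p}.$$

The $c_{jl}$ are bounded by an absolute constant. Also $1+\Omega\ge0$, so

$$1+\chi^2(\bar P,Q^n)=\mathbf E(1+\Omega)^n\le\mathbf E\exp(n\Omega).$$

Put $\sigma=\|\vartheta-\vartheta'\|$, and first suppose that $\sigma>n^\tau/J$. The variable $V=(X_0+\vartheta^\top G)\bmod1$ is uniform and independent of $G$. Hence $\mathbf E_X[e_je_l']$ equals a power of $\alpha$ times $\mathbf E[\phi_1(V)\phi_2(V+\sigma N)]$. Here $N$ is standard normal and independent of $V$, $|\phi_1|\le1$, and $\phi_2$ is $\psi_{\xi'}$ or $\psi_{\xi'}^2-\kappa$.

In both cases $\phi_2$ has a $k$-fold antiderivative bounded by $CJ^{-k}$. For $\psi_{\xi'}$ this follows from the choice of $\psi$. For $\psi_{\xi'}^2-\kappa$ it holds because the function has period $1/J$ and mean zero. Integrating by parts $k$ times against the normal density gives $|\mathbf E\phi_2(v+\sigma N)|\le C(J\sigma)^{-k}$. Thus $|\Omega|\le Cn^{-2}$, and these pairs contribute at most $1+o(1)$ to $\mathbf E\exp(n\Omega)$.

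The event $\sigma\le n^\tau/J$ has probability at most $n^{-\tau d'}$, by a comparison of volumes. We always have $|\Omega|\le C_0\alpha^2$. This proves the bound with $B_n=n\alpha^2$.

In the linear version, the reflection $(y,z)\mapsto(1-y,1-z)$ shows that $c_{12}=c_{21}=0$. For fixed $\vartheta,\vartheta'$ we therefore have $\Omega\le c_{11}\alpha^2\xi^\top\Gamma\xi'+C\alpha^4$, where $\Gamma$ is defined by

$$x^\top\Gamma x'=\mathbf E_X[\psi_x(X_0+\vartheta^\top G)\,\psi_{x'}(X_0+\vartheta'^\top G)].$$

By Cauchy–Schwarz, $|x^\top\Gamma x'|\le\|x\|\|x'\|/J$, so $\|\Gamma\xi'\|^2\le1/J$. Averaging over $\xi$ gives $\mathbf E\exp(t\xi^\top\Gamma\xi')\le\exp\{t^2/(2J)\}$. Taking $t=c_{11}n\alpha^2$ yields the other bound on $B_n$. □

**A.2. Proofs of the main results.**

PROOF OF THEOREM 1. (i) It suffices to treat one rotation. We work on the event that $\theta^*$ in Assumption 3(ii) exists; this point is determined by $I_1$. By Lemma 1, it is enough to bound

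$$\sup_r\max_{\theta\in\Theta_n}\frac1{\sqrt n}\Big|T_r(\theta^*,\theta)-\sum_{i\in I_3}\beta_u(U_i)\gamma_y^\perp(\tilde Y_i)\gamma_z^\perp(\tilde Z_i)\Big|.\tag{7}$$

The difference in (7) is linear in each of $\beta_u,\gamma_y,\gamma_z$. Each of these is a difference of two nonincreasing functions $w$ with values in $[0,2L]$. Such a function equals $\int_0^{2L}1\{w>c\}\,dc$, and its level sets $\{w>c\}$ belong to $\mathcal I$. At the cost of a factor $(4L)^3$, we may therefore replace the three weights by $1_A,1_B,1_{B'}$, with $A,B,B'\in\mathcal I$.

Define

$$a=1_A(\hat U)1_B(\hat Y),\qquad f=\mathbf E'[a|X],\qquad\epsilon=a-f,\qquad\epsilon_0=1_A(U)\{1_B(\tilde Y)-|B|\},$$

$$b=1_{B'}(\hat Z),\qquad g=\mathbf E'[b|X],\qquad\eta=b-g,\qquad\eta_0=1_{B'}(\tilde Z)-|B'|.$$

We identify each function with its vector of values on $I_3$. Write $H=H_{\theta^*\theta}$ and $M=I-H$. The result follows from two claims, both uniform in $A,B,B'$ and $\theta\in\Theta_n$.

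C1. $n^{-1/2}(a^\top Mb-\epsilon^\top\eta)=O_P(R_n)+o(\sqrt n\Delta)$.

C2. $n^{-1/2}(\epsilon^\top\eta-\epsilon_0^\top\eta_0)=o_P(1+\sqrt n\Delta)$.

PROOF OF C1. Since $M$ is an orthogonal projection,

$$a^\top Mb-\epsilon^\top\eta=(Mf)^\top Mg+(Mf)^\top\eta+\epsilon^\top Mg-\epsilon^\top H\eta.\tag{8}$$

The set $\{t:\hat F_{Y|S}(t|k)\in B\}$ is a left half-line with an endpoint $t_k\in[-\infty,\infty]$. By sufficiency and continuity,

$$f=1_A(\hat U)\,F_Y(t_S|\lambda_0(X)).$$

Replacing $\lambda_0(X)$ by $q_J(\lambda_{\theta^*}(X))$ in this formula produces a vector in $V_{\theta^*}$, which $M$ annihilates. Hence

$$\|Mf\|^2\le L^2\sum_{i\in I_3}|q_J(\lambda_{\theta^*}(X_i))-\lambda_0(X_i)|^{2s_Y}.$$

The right side does not involve $A$, $B$ or $\theta$. The same argument applies to $g$. Lemma A1 and the inequalities of Jensen and Markov now give, uniformly,

$$\|Mf\|=O_P(\sqrt nJ^{-s_Y}),\qquad\|Mg\|=O_P(\sqrt nJ^{-s_Z}).\tag{9}$$

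Condition on $I_1$, $I_2$ and $(X_i)_{i\in I_3}$. Then $H,f,g$ are fixed, and the pairs $(\epsilon_i,\eta_i)$ are independent, centered and bounded. We use the Hanson–Wright inequality [Rudelson and Vershynin (2013)] in the following form. If $x$ has independent centered coordinates bounded by 2, and $H$ is an orthogonal projection, then with probability at least $1-2e^{-t}$,

$$|x^\top Hx-\mathbf Ex^\top Hx|\le C\big(\sqrt{t\,\mathrm{rank}\,H}+t\big).$$

Apply this to $x=\epsilon+\eta$ and $x=\epsilon-\eta$, and subtract. By (3), the conditional mean of $\epsilon^\top H\eta$ has absolute value at most $\Delta\sum_iH_{ii}\le8mJ\Delta$. Adding Hoeffding's inequality for the two linear terms, we obtain, with conditional probability at least $1-8e^{-t}$,

$$|(Mf)^\top\eta|+|\epsilon^\top Mg|+|\epsilon^\top H\eta|\le C\sqrt t\,(\|Mf\|+\|Mg\|)+C(\sqrt{mJt}+t)+8mJ\Delta.\tag{10}$$

The variables $\hat U,\hat Y,\hat Z$ take values among the fractions in $[0,1]$ with denominator at most $n$. So $(A,B,B')$ generates at most $(n^2+2)^3$ pairs of functions $(a,b)$. Counting $\theta$ as well, there are at most $e^{8D}$ cases for large $n$. With $t=9D$, (10) holds in all of them with probability tending to one. Now C1 follows from (8)–(10) and $mJ=o(n)$.

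PROOF OF C2. Condition on $I_1$ and $I_2$. Put $a_0=1_A(U)1_B(\tilde Y)$. By sufficiency, $\epsilon-\epsilon_0=(a-a_0)-\mathbf E'[a-a_0|X]$, and a similar identity holds for $\eta-\eta_0$. Lemma A2 gives

$$v_n\equiv\sup_{A,B,B'}\big(\|\epsilon-\epsilon_0\|_{P,2}+\|\eta-\eta_0\|_{P,2}\big)=o_P(1).\tag{11}$$

Let $\mathcal F$ be the class of functions $\epsilon\eta-\epsilon_0\eta_0=(\epsilon-\epsilon_0)\eta+\epsilon_0(\eta-\eta_0)$. Each member is bounded by 2 and has $L_2$-norm at most $v_n$. All four factors are conditionally centered, so (3) gives

$$\sup_{\phi\in\mathcal F}|\mathbf E'\phi|\le\Delta v_n.\tag{12}$$

It remains to show that the centered empirical process on $\mathcal F$ is $o_P(1)$. A pointwise totally ordered family of $[0,1]$-valued functions has $L_2$-bracketing number at most $C\varepsilon^{-2}$, as one sees by grouping its members according to their means. Each member of $\mathcal F$ is a fixed polynomial in a fixed number of functions drawn from such families. Therefore $N_{[\cdot]}(\varepsilon,\mathcal F,L_2(P))\le(C/\varepsilon)^C$, whatever the values in $I_1$ and $I_2$.

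Fix a small $\delta>0$ and put $\mathcal J(\delta)=\int_0^\delta\sqrt{1+C\log(C/\varepsilon)}\,d\varepsilon$. On the event $v_n<\delta$, the bracketing maximal inequality [van der Vaart (1998), Lemma 19.36] bounds the expected supremum of the process by

$$C\mathcal J(\delta)\Big\{1+\frac{\mathcal J(\delta)}{\delta^2\sqrt n}\Big\}.$$

Let $n\to\infty$ and then $\delta\to0$. This proves C2, and hence (i).

(ii) Under $H_0$, $(U,\tilde Y,\tilde Z)$ is uniform on $[0,1]^3$, so the law of $\nu_n$ does not depend on $P$. Products of uniformly bounded functions of uniformly bounded variation form a Donsker class [van der Vaart and Wellner (1996), Theorem 2.7.5 and Example 2.10.8]. Thus $\nu_n\rightsquigarrow\nu$, and (i) applies with $\Delta=0$. □

PROOF OF THEOREM 2. (i) Apply Theorem 1 with $s_Y=s_Z=\bar s\equiv\min\{s,1\}$. The second term of $R_n$ is the geometric mean of the first and the fourth. It therefore suffices to arrange

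$$J/n^{1/(4\bar s)}\to\infty,\qquad mJD=o(n),\qquad D=o(\sqrt n).$$

Under (2a), choose a nonrandom $\varrho_n=o(n^{-\rho})$ such that $\|\hat\theta-\theta_0\|\le\varrho_n$ with probability tending to one, uniformly over the model. Take $\Theta_n=\{\hat\theta\}$, $D=\log n$, $m=\lceil\log n\rceil$ and $J=\lfloor\min\{1/\varrho_n,n^{(1+\rho)/2}\}\rfloor$.

Under (2b), take the standard net and $J=m\lceil n^{1/(4\bar s)}\rceil$. Let $m\to\infty$ so slowly that $m^2n^{1/(4\bar s)}d\log n=o(n)$.

(ii) Put $b_n=\min\{n^{1/2},n^{1-1/(4s)}\}$. Pass to a subsequence along which $d\log n\ge c_0b_n$ for some $c_0>0$. The choice of model for the other $n$ is immaterial.

If $\rho<1/(4s)$, use the linear version with $J=\lceil n^{1/(4s)}\rceil$. Otherwise $s>1$, $\rho<1/4$ and $b_n=\sqrt n$, and we use the nonlinear version with $J=\lceil n^{1/4}\rceil$. In either case choose $\tau$ so that $n^{2\tau}/J=o(n^{-\rho})$, and let $\alpha=cn^{-1/4}$.

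For small $c$, (6) holds. Let $\mathcal P_n$ consist of $P_0$, $Q_n=Q$ and all the $P_e$. Every parameter has norm $o(n^{-\rho})$, so the estimator $\hat\theta=0$ makes this an $(s,\rho)$-model.

We have $B_n\le c^2b_n+1$, and $d'\ge d/2$ for large $n$. Decrease $c$ until $2C_0c^2/c_0\le\tau/2$. Lemma A3 then gives

$$\chi^2(\bar P,Q^n)\le o(1)+Cn^{-\tau d'/2}\to0.$$

So $\bar P$ and $Q^n$ merge in total variation. Since $\bar P$ is a mixture of null laws, every test has power against $Q$ at most its size plus $o(1)$.

The statistic $\nu_n(r_0)$ is the same function of the data under $P_0$ and $Q$. Under $P_0$ it converges to $N(0,\sigma_0^2)$ with $\sigma_0>0$. Moreover,

$$\frac{dQ}{dP_0}=1+\frac{\kappa c^2}{\sqrt n}\,\frac{\ell(Y)\ell(Z)}{p_0(Y,Z|X)}.$$

The score is bounded and its law does not change with $n$, so $Q^n$ is contiguous to $P_0^n$. By Le Cam's third lemma, the limit of $\nu_n(r_0)$ under $Q$ is $N(\mu_0,\sigma_0^2)$, where

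$$\mu_0=\kappa c^2\,\mathbf E\Big[\beta_{u_0}(U)\Big\{\int_0^1\gamma_{y_0}^\perp(F_Y(t|\lambda_0(X)))\,\ell(t)\,dt\Big\}^2\Big].$$

The inner integral is the covariance of a nonconstant monotone function with a strictly increasing one. Hence $\mu_0>0$, and the oracle has nontrivial power.

Finally, suppose that the model had the oracle property. The feasible process at $r_0$ would converge to $N(0,\sigma_0^2)$ under $\bar P$, and hence under $Q^n$. By its equivalence to $\nu_n(r_0)$ under $P_0$ and by contiguity, it would also converge to $N(\mu_0,\sigma_0^2)$ under $Q^n$. This is a contradiction. □

PROOF OF THEOREM 3. (i) Use the standard net, so that $D\asymp d\log n$, and take

$$J=\big\lceil(n^2/D)^{1/(4\bar s+1)}\big\rceil.$$

Since $\bar s\ge1/4$, $J=o(n)$. Let $m\to\infty$ with $m\le\omega_n$ and $mJ=o(n)$.

Both $J^{-2\bar s}$ and $\sqrt{JD}/n$ have order $(D/n^2)^{2\bar s/(4\bar s+1)}$. This is $O(\delta_n)$ by definition when $s\le1$. When $s>1$, use

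$$(D/n^2)^{2/5}\le(D/n^2)^{1/3}=(D/n)^{1/3}(n^{-1/2})^{2/3}.$$

It follows that $R_n=O(\sqrt{mn}\,\delta_n)=o(\sqrt n\,\omega_n\delta_n)$.

The bracketing argument in C2 also gives $\sup_r|\nu_n(r)-\mathbf E\nu_n(r)|=O_P(1)$, uniformly in $P$. By Theorem 1,

$$\sup_r|\hat\nu_n(r)|=\sqrt n\,\mu(P)+o_P(\sqrt n\,\omega_n\delta_n+\sqrt n\,\Delta).$$

The test that rejects when the left side exceeds $\sqrt n\,\omega_n\delta_n/2$ has the stated properties.

(ii) Use the linear version with $J=\lceil\delta_n^{-1/(2s)}\rceil\le n$ and $\kappa\alpha^2=t_n$. Because $\delta_n$ decays polynomially, we can choose $\tau$ so that $n^{2\tau}/J\to0$. Also $\alpha J^s\to0$. The laws $P_0$, $Q$ and $P_e$, with $\hat\theta=0$, therefore form an $(s,0)$-model.

For those $n$ with $\delta_n=n^{-1/2}$, we have $\chi^2(Q^n,P_0^n)=(1+t_n^2/9)^n-1\to0$. For the other $n$,

$$B_n\le\min\{n\alpha^2,\ 2n^2\alpha^4/J\}=o\big(\min\{n\delta_n,\ n^2\delta_n^{(4s+1)/(2s)}\}\big)=o(d\log n),$$

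so Lemma A3 gives $\chi^2(\bar P,Q^n)\to0$. In both cases $Q^n$ merges in total variation with a mixture of null laws. □

PROOF OF PROPOSITION 1. Song assumes $\|\lambda_\theta-\lambda_0\|_\infty\le C\|\theta-\theta_0\|$ near $\theta_0$. Given $\lambda_0(X)$, the variable $\lambda_\theta(X)$ thus lies in an interval of length $C\|\theta-\theta_0\|$. As in his Lemma A5, the density condition gives

$$\big\|\mathcal L(\tilde Z|\tilde Y,\lambda_\theta,\lambda_0)-\mathcal L(\tilde Z|\tilde Y,\lambda_0)\big\|_{TV}\le C\|\theta-\theta_0\|,\tag{13}$$

where $\mathcal L$ denotes a conditional law. The same holds with $\tilde Y$ and $\tilde Z$ interchanged.

(i) Take $\theta=\theta_0+tv$. For every small $t\ne0$, the pair $(\lambda_\theta,\lambda_0)$ generates the same $\sigma$-field as $(X^\top v,\lambda_0)$. Letting $t\to0$ shows that the left side of (13) vanishes. Under $H_0$, $(\tilde Y,\tilde Z)$ is therefore uniform on the square and independent of $X^\top v$. This holds for every $v$, so $(\tilde Y,\tilde Z)$ is independent of $X$, by characteristic functions. Sufficiency follows because $(Y,Z)$ is a.s. a function of $(\tilde Y,\tilde Z,\lambda_0(X))$.

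(ii) All our assumptions except sufficiency hold with $s_Y=s_Z=1$ and $D=\log n$, and $R_n\to0$.

Under Song's alternatives, $\sqrt n\,\mathbf E[ze^{z\tilde Z}-(e^z-1)|\tilde Y=y,U=u]$ does not depend on $n$, for $z\in[0,1]$. By uniqueness of Laplace transforms, neither does the signed measure $\sqrt n\{\mathcal L(\tilde Z|\tilde Y=y,U=u)-\mathrm{Unif}[0,1]\}$. Thus $\mathcal L(\tilde Z|\tilde Y,U)$ is within $Cn^{-1/2}$ of uniform in total variation. The same is true of $\mathcal L(\tilde Y|\tilde Z,U)$.

Condition on $I_1$ and put $W=(\lambda_0(X),\lambda_{\hat\theta}(X))$. By (13), the laws $\mathcal L(\tilde Z|\tilde Y,W)$ and $\mathcal L(\tilde Y|\tilde Z,W)$ are within

$$\pi_n\equiv C(n^{-1/2}+\|\hat\theta-\theta_0\|)=O_P(n^{-1/2})$$

of uniform. Given $W$, consider the joint law of $(\tilde Y,\tilde Z)$ minus the product of its margins. Each margin of its absolute value is at most $2\pi_n$ times the corresponding marginal law. By Cauchy–Schwarz, (3) holds with $W$ in place of $X$ and $2\pi_n$ in place of $\Delta$.

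Since $\Theta_n=\{\hat\theta\}$, the statistic uses $X$ only through $W$. We can therefore run the proof of Theorem 1 conditioning on $W$. Sufficiency was used only in (5), (9), (11) and (12), which change as follows. The bounds (5) and (11) gain a term $O(\pi_n)$. The norms in (9) gain $\sqrt n\pi_n=O_P(1)$, which is absorbed by $\sqrt n/J$. The bound (12) gains $O(\pi_n^2)$, because $\epsilon_0$ and $\eta_0$ have conditional means of size at most $\pi_n$. Claims C1 and C2 thus hold with remainder $o_P(1)$. □
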